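\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
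\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Optimal smoothness for equidistribution of curves]{Optimal smoothness for equidistribution of expanding translates of curves under a product of $\mathrm{SO}(n,1)$'s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=\prod_i\SO(n_i,1)$ act with a dense orbit on a finite volume homogeneous space $L/\Gamma$. Shin proved that the diagonal translates of a curve in $G$ equidistribute if the curve avoids countably many obstructions and is of class $C^l$, where $l$ is at least twice the ratio of the extreme expansion rates. We show that $C^{1,\alpha}$ suffices for every $\alpha>0$, whatever the rates, and that the statement is false for $C^1$ curves. For the class of uniform, arithmetic and rank one lattices we find the exact threshold: a modulus of continuity $\omega$ for the derivative suffices if and only if $\int_0^1\omega(r)\,dr/r<\infty$. We also identify the limit distribution when the curve does not avoid the obstructions.
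\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Theorems on the equidistribution of expanding translates of curves have two kinds of hypotheses. The geometric ones keep the curve away from proper homogeneous subspaces. The smoothness ones allow the curve to be compared with a polynomial. For products of groups $\SO(n,1)$ the geometric hypotheses involve only the curve and its first derivative. The known proofs, however, need a number of derivatives that grows with the dimension \cite{Sha09b} or with the ratio of the expansion rates \cite{Shin}. We ask how much smoothness is really needed.

\subsection{Main results}
We keep the setting of \cite{Shin}. Let $\SO(n,1)$ be the identity component of the orthogonal group of $2x_0x_n-x_1^2-\dots-x_{n-1}^2$. Let $G=\prod_{i=1}^kG_i$, where $G_i=\SO(n_i,1)$ and $n_i\ge2$. Fix rates $\zeta_1\ge\dots\ge\zeta_k>0$ and put
\[
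a_i(t)=\mathrm{diag}(e^t,1,\dots,1,e^{-t})\in G_i,\qquad a(t)=(a_i(\zeta_it))_{i=1}^k,\qquad A=a(\R).
\]
Let $P^-=\prod_iP_i^-$ consist of those $g\in G$ for which $a(t)ga(-t)$ converges as $t\to\infty$. Write $\cI=(\cI_i)_i$ for the quotient map $G\to P^-\backslash G=\prod_i\mathbb S^{n_i-1}$.

Let $L\supset G$ be a connected Lie group and $\Gamma$ a lattice in $L$. Put $X=L/\Gamma$ and $x_0=e\Gamma$, and let $\mu_L$ be the invariant probability measure on $X$. Let $\sH$ be the set of proper closed connected subgroups $H$ of $L$ such that $H\cap\Gamma$ is a lattice in $H$ and a nontrivial $\Ad_L$-unipotent one-parameter subgroup of $H$ is ergodic on $H/(H\cap\Gamma)$. Let $V_L=\bigoplus_{i\geq1}\bigwedge^i\Lie(L)$, let $p_H\in V_L$ span $\bigwedge^{\dim H}\Lie(H)$, and put
\[
\Delta_H=\{g\in G: a(t)gp_H\text{ converges as }t\to\infty\}.
\]
As in \cite{Shin}, $\sH_0$ is the set of $H\in\sH$ such that $Gp_H$ is closed and is not a point, $\Delta_H\ne\varnothing$, and the center of $\mathrm{Stab}_G(p_H)^\circ$ contains no nontrivial $\R$-split torus.

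We call $\Gamma$ \emph{arithmetic} if there are a $\Q$-subgroup $\mathbf L$ of $\SL_N$ and a surjective homomorphism $\iota:L\to\mathbf L(\R)^\circ$ with finite kernel such that $\iota(\Gamma)$ is commensurable with $\mathbf L(\Z)$.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. A map is $C^{1,\omega}$ if it is $C^1$ and its derivative has modulus of continuity $O(\omega)$. For $0<\theta\le1$ consider the condition
\begin{equation}\tag{$D_\theta$}
\int_0^1\omega(r)^\theta\,\frac{dr}{r}<\infty .
\end{equation}
The weakest of these, $(D_1)$, is Dini's condition. Let $I=[0,1]$. We call a continuous map $\psi=(\psi_i)_i:I\to G$ \emph{$\omega$-admissible} if $\cI\circ\psi$ is $C^{1,\omega}$ and each $(\cI_i\circ\psi_i)'$ is nonzero almost everywhere. We put $I_H=\psi^{-1}(\Delta_H)$ and write $|\cdot|$ for Lebesgue measure.

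\begin{thm}\label{thm:main}
Suppose that $Gx_0$ is dense in $X$ and that one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $\omega$ satisfies $(D_\theta)$ for some $\theta<1$;
\item $\omega$ satisfies $(D_1)$, and $\Gamma$ is uniform or arithmetic;
\item $\omega$ satisfies $(D_1)$, and $L$ is simple of real rank one with finite center.
\end{enumerate}
Let $\psi$ be $\omega$-admissible. Then
\begin{equation}\label{eq:equi}
\lim_{t\to\infty}\int_0^1f(a(t)\psi(s)x_0)\,ds=\int_Xf\,d\mu_L\qquad\text{for all }f\in C_c(X)
\end{equation}
if and only if
\begin{equation}\label{eq:avoid}
|I_H|=0\qquad\text{for all }H\in\sH_0 .
\end{equation}
\end{thm}

The main theorem of \cite{Shin} is the implication \eqref{eq:avoid}$\Rightarrow$\eqref{eq:equi} for $C^l$ curves with $l\ge2\zeta_1/\zeta_k$. Case (a) gives it, for all $L$, $\Gamma$ and $\zeta_i$, for $C^{1,\alpha}$ curves with any $\alpha>0$. It also allows $\omega(r)=(\log 1/r)^{-p}$ near $0$ for any $p>1$. By the arithmeticity theorem of Margulis, (b) and (c) cover every irreducible lattice in a semisimple group with finite center and no compact factors.

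Dini's condition cannot be weakened at all. In particular the theorem fails for $C^1$ curves, and for $p=1$ above.

\begin{thm}\label{thm:sharp}
Let $L=G=\PSL(2,\C)\cong\SO(3,1)$ and $\Gamma=\PSL(2,\Z[i])$. For every modulus $\omega$ that violates $(D_1)$ there is an $\omega$-admissible curve $\psi$, with $(\cI\circ\psi)'$ nowhere zero, which satisfies \eqref{eq:avoid} but not \eqref{eq:equi}.
\end{thm}

The translates converge even without \eqref{eq:avoid} and without a dense orbit.

\begin{thm}\label{thm:limit}
Assume {\upshape(a)} or {\upshape(b)}, let $\psi$ be $\omega$-admissible, and let $x\in X$ be arbitrary. There are a countable measurable partition $\{E_j\}$ of a conull subset of $I$, subgroups $A\subset F_j\subset G$ isomorphic to products of groups $\SO(m,1)$ with $m\geq 2$, elements $\xi_j\in G$, and a measurable map $z:I\to Z_G(A)$, such that $\psi(E_j)\subset P^-F_j\xi_j$ and
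\[
\lim_{t\to\infty}\int_Ef(a(t)\psi(s)x)\,ds=\sum_j\int_{E\cap E_j}\int_Xf(z(s)x')\,d\nu_j(x')\,ds
\]
for all measurable $E\subset I$ and $f\in C_c(X)$. Here $\nu_j$ is the homogeneous probability measure on $\overline{F_j\xi_jx}$.
\end{thm}

\begin{rem}
We do not decide whether $(D_1)$ suffices for lattices outside (b) and (c); for them we need some $\theta<1$. Theorem~\ref{thm:sharp} shows that the threshold is exact for the class of spaces considered, not for each single space. We do not treat the shrinking arcs studied in \cite{Shin}.
\end{rem}

Theorems \ref{thm:main} and \ref{thm:limit} will follow from a statement about subsets of $I$.

\begin{thm}\label{thm:subset}
In the setting of Theorem~\ref{thm:main}, let $E\subset I$ be measurable with $|E\cap I_H|=0$ for all $H\in\sH_0$. Then $\int_Ef(a(t)\psi(s)x_0)\,ds\to|E|\int f\,d\mu_L$ for all $f\in C_c(X)$.
\end{thm}

\subsection{Reduction to the expanding horospherical subgroup}\label{sec:reduction}
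Let $u=(u_i)_i$ be the standard isomorphism of $\prod_i\R^{n_i-1}$ onto the expanding horospherical subgroup of $A$, so that $a_i(t)u_i(\mathbf x)a_i(-t)=u_i(e^t\mathbf x)$. From \cite{Shin} we use only the following algebraic description of the obstructions.

\begin{prop}[{\cite[Propositions 4.3 and 4.7]{Shin}}]\label{prop:shin}
Let $H\in\sH$, and suppose that $G$ does not fix $p_H$.
\begin{enumerate}[\upshape(1)]
\item If $H\notin\sH_0$, then $u^{-1}(\Delta_H)$ lies in a finite union of sets of the form $\{\mathbf x:\mathbf x_i=\mathrm{const}\}$.
\item If $H\in\sH_0$, then $\Delta_H=P^-F\xi$, where $\xi\in G$ and $F$ is a proper subgroup of $G$ which contains $A$, fixes $\xi p_H$, and is isomorphic to a product of groups $\SO(m,1)$ with $m\ge2$.
\end{enumerate}
\end{prop}

For an admissible curve the level sets of each $\cI_i\circ\psi_i$ are null. Hence $|I_H|=0$ in case (1).

\begin{lem}\label{lem:twist}
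Suppose that $\int_{E'}f(a(t)\psi(s)x)\,ds\to\int_{E'}\nu_s(f)\,ds$ for all measurable $E'\subset E$ and $f\in C_c(X)$, where the $\nu_s$ are probability measures. Let $p:E\to P^-$ be measurable and $z(s)=\lim_{t\to\infty} a(t)p(s)a(-t)$. Then the same holds with $p(s)\psi(s)$ and $z(s)\nu_s$ in place of $\psi(s)$ and $\nu_s$.
\end{lem}

\begin{proof}
Since $f$ is uniformly continuous, we may replace $p$ by $z$. We may then approximate $z$ by maps into $Z_G(A)$ with finitely many values, and for these the claim is immediate.
\end{proof}

Theorem~\ref{thm:subset} is local. Near almost every point of $I$ we have $\psi(s)\in P^-u(\varphi(s))$, where $\varphi$ is $C^{1,\omega}$ and each $\varphi_i$ is injective with nonvanishing derivative. The orbits of $Z_{G_i}(a_i(\R))$ in $\R^{n_i-1}\setminus\{0\}$ are open, and each $\Delta_H$ is left $P^-$-invariant. So, by Lemma~\ref{lem:twist}, in proving Theorem~\ref{thm:subset} we may replace $I$ by a short compact subinterval and assume that
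\begin{equation}\label{eq:normal}
\psi(s)=z(s)u(\varphi(s)),\qquad z(s)u(\varphi'(s))z(s)^{-1}=u(\mathbf e).
\end{equation}
Here $\mathbf e$ is a fixed vector with all $\mathbf e_i\ne0$, and $z:I\to Z_G(A)$ has modulus of continuity $O(\omega)$. This normalization comes from \cite{Sha09a}.

\subsection{Related results}
For one factor, Shah treated analytic curves in \cite{Sha09a}. In \cite{Sha09b} he treated $C^n$ curves in $\SO(n,1)/\Gamma$ and obtained the corresponding case of Theorem~\ref{thm:limit}. Analytic curves were studied by L.~Yang \cite{LYang} for $\SO(n,1)^k$, and by P.~Yang \cite{PYang} for general semisimple groups. The closest work is that of Shin \cite{Shin}, which follows Shah and P.~Yang \cite{SY} in using Taylor polynomials of high degree on shrinking intervals.

We use Margulis functions instead, as introduced in \cite{EMM,EM}. The quasi-norm of Section~\ref{sec:linear} and the weighted cusp vectors of Section~\ref{sec:cusp} are adapted from Benoist and Quint \cite{BQ}. Margulis functions for closed orbits, and the idea of counting nearby sheets by moving back to a compact set, appear in \cite{MO,SS}. In those works the averages are taken over a fixed group. Here the group is followed only up to an error, and the issue is how large that error may be.

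\subsection{Paper organization and proof outline}
Section~\ref{sec:approx} shows that the expanded curve follows a horocycle of a subgroup $S\cong\PSL(2,\R)$, with an error of about $\omega(1/T)$ at scale $1/T$. The group $S$ pushes the curve away from an $S$-invariant set, unless their distance is already smaller than the error. If that happens, the curve can stay trapped.

In Section~\ref{sec:nondiv} we show that the probability of becoming trapped at a given scale is $O(\omega^\theta)$. For $\theta<1$ this follows from a Margulis inequality. For $\theta=1$ we also show that the paths leading into a trap can branch at only a few scales.

In Section~\ref{sec:equi} we handle unequal rates. We expand all factors at the same speed and stop each one when it reaches its prescribed size. Only the first derivative enters at each stage, so the rates play no role in the smoothness.

In Section~\ref{sec:sharp} we build curves that pass infinitely often from one invariant circle to a tangent one. Khintchine's theorem allows this when $(D_1)$ fails.

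\section{Approximation by horocycles and linear dynamical results}\label{sec:approx}

Fix $\theta$ as in Theorem~\ref{thm:main}, with $\theta=1$ in cases (b) and (c). Fix a nonempty set $\cJ\subset\{1,\dots,k\}$ and put
\[
b_T=(a_i(\log T))_{i\in\cJ},\qquad h(r)=(u_i(r\mathbf e_i))_{i\in\cJ},
\]
with trivial components outside $\cJ$. These lie in a subgroup $S\cong\PSL(2,\R)$, embedded diagonally in $\prod_{i\in\cJ}G_i$, and $b_Th(r)b_T^{-1}=h(Tr)$. Fix a norm on $\mathfrak g=\Lie(G)$.

\subsection{Approximation by horocycles}

\begin{defn}
An \emph{error function} is a nonincreasing function $\epsilon:[1,\infty)\to(0,\infty)$ such that $\sqrt T\epsilon(T)$ is nondecreasing and
\[
\cE(\epsilon):=\epsilon(1)^\theta+\int_1^\infty\epsilon(T)^\theta\,\frac{dT}T<\infty .
\]
An \emph{$\epsilon$-curve} is a continuous map $y:[0,1]\to L$ such that, whenever $T\ge1$ and $|r'-r|\le1/T$,
\begin{equation}\label{eq:curve}
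b_Ty(r')=\exp(Y)\,h(T(r'-r))\,b_Ty(r)\quad\text{for some }Y\in\mathfrak g\text{ with }\norm Y\le\epsilon(T).
\end{equation}
\end{defn}

The \emph{rescaling} $r\mapsto b_{T_0}y(r_0+r/T_0)$ of an $\epsilon$-curve is an $\epsilon(T_0\,\cdot)$-curve, and $\cE(\epsilon(T_0\,\cdot))\to0$ as $T_0\to\infty$.

\begin{lem}\label{lem:curve}
Let $\psi$ be as in \eqref{eq:normal} and $\psi_\cJ=(\psi_i)_{i\in\cJ}$. There is an error function $\epsilon$ such that $r\mapsto b_{T_0}\psi_\cJ(s+r/T_0)g$ is an $\epsilon$-curve whenever $[s,s+1/T_0]\subset I$ and $g\in L$.
\end{lem}

\begin{proof}
For $|s'-s|\le1/T$ we have $T(\varphi(s')-\varphi(s))=T(s'-s)\varphi'(s)+O(\omega(|s'-s|))$. Since $z$ commutes with each $a_i$ and $I$ is short, \eqref{eq:normal} gives
\begin{equation}\label{eq:local}
a_i(\log T)\psi_i(s')=\exp(Y_i)\,u_i(T(s'-s)\mathbf e_i)\,a_i(\log T)\psi_i(s),\qquad\norm{Y_i}\ll\omega(1/T).
\end{equation}
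Take $\epsilon(T)=C\sup_{1\le T'\le T}\omega(1/T')\sqrt{T'/T}$. It has the two monotonicity properties. Moreover $\epsilon(2^n)^\theta\ll\sum_{j\le n}\omega(2^{-j})^\theta2^{-\theta(n-j)/2}$, which is summable in $n$ by $(D_\theta)$.
\end{proof}

\subsection{Expansion in linear representations}\label{sec:linear}
Let $V$ be a finite-dimensional representation of $G$. Write $V=\bigoplus_{m=0}^dV_m$ with $d\geq 1$, where $V_m$ is the sum of the irreducible $S$-submodules of dimension $2m+1$. Write $V_m=\bigoplus_{|l|\le m}V_{m,l}$, where $b_T$ acts on $V_{m,l}$ by $T^l$. Let $v_{m,l}$ be the components of $v$, so that $v^0:=v_{0,0}$ is its $S$-fixed part. Fix norms on the spaces $V_{m,l}$, and for $0<\lambda\le1$ put
\[
\norm v_\lambda=\max_{m,l}\lambda^{-m}\norm{v_{m,l}},\qquad\norm v=\norm v_1,\qquad[v]=\max_{m\ge1,\ l}\norm{v_{m,l}}^{1/m}.
\]
Put $\beta=\max(\theta,2/3)$ if $\theta<1$, and $\beta=2/3$ if $\theta=1$. For an integer $q\ge3$ and $0\le i<q$, let $\pi_i=b_qh(i/q)$.

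\begin{lem}\label{lem:linear}
With implied constants independent of $v$, $\lambda$ and $q$:
\begin{enumerate}[\upshape(1)]
\item $[b_T^{\pm1}v]\le T[v]$ for $T\ge1$, and $[h(r)v]\asymp[v]$ for $|r|\le1$;
\item $\sup_{0\le r\le1}\norm{b_{1/\lambda}h(r)v}\asymp\norm v_\lambda$;
\item $\sum_{i=0}^{q-1}(q[\pi_iv])^{-\beta}\ll[v]^{-\beta}$ if $[v]\neq0$;
\item $\norm{\exp(Y)v-v}_\lambda\ll\lambda^{-1}\norm Y\,\norm v_\lambda$ for $Y\in\mathfrak g$ with $\norm Y\le\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. The linear map sending $v\in V_m$ to the polynomial $r\mapsto(h(r)v)_{m,m}$, of degree at most $2m$, is injective. This gives (2).

For (3), let $F(r)=q[b_qh(r)v]/[v]$. By (1), $F\gg1$ on $[0,1]$, and $F(r)\asymp F(i/q)$ on $[i/q,(i+1)/q]$. Choose $m$ attaining the maximum in $[v]$. Then $F(r)\ge q^2\norm{P(r)}^{1/m}$, where $P(r)=(h(r)v)_{m,m}/[v]^m$ has supremum $\gg1$ on $[0,1]$. The sublevel estimate for polynomials of degree at most $2m$ gives $|\{F\le x\}|\ll\sqrt x/q$. Since $\beta>1/2$, it follows that $\int_0^1F^{-\beta}\ll1/q$, which is (3).

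For (4), the weights of $b_T$ on $\mathfrak g$ are $0$ and $\pm1$. So the $S$-module $\mathfrak gV_m$ lies in $\bigoplus_{m'\le m+1}V_{m'}$. Hence $Y$ has operator norm $O(\norm Y/\lambda)$ for $\norm\cdot_\lambda$.
\end{proof}

The next lemma is needed only for $\theta=1$.

\begin{lem}\label{lem:lattice}
Let $B\ge2$, let $\Delta$ be a lattice in $\R^N$ whose nonzero vectors have length at least $1/B$, and let $f$ be any seminorm on $\R^N$. The numbers $\log f(v)$, for $v\in\Delta$ of length at most $B$ with $f(v)\ne0$, lie in a union of $N$ intervals of length $O_N(\log B)$.
\end{lem}

\begin{proof}
Among the vectors of $\Delta$ of length at most $B$, choose $v_1,v_2,\dots$ successively so that $v_i$ minimizes $f$ outside the span of its predecessors. Let $v\neq0$ be any such vector, and let $i$ be minimal with $v\in\mathrm{span}(v_1,\dots,v_i)$. Then $f(v)\ge f(v_i)\ge\dots\ge f(v_1)$. By Minkowski's theorem $\norm{v_1\wedge\dots\wedge v_i}\gg B^{-i}$, so by Cramer's rule the coefficients of $v$ are $O(B^{2i})$. Thus $f(v_i)\le f(v)\ll B^{2N}f(v_i)$.
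\end{proof}

\section{Non-divergence and avoidance}\label{sec:nondiv}

Recall that $\sH$ is countable \cite{Rat91a}, and that $\Gamma p_H$ is closed and discrete for $H\in\sH$ \cite[Theorem 3.4]{DM}. Also $\Ad(H\cap\Gamma)$ is Zariski dense in $\Ad(H)$ \cite[\S2]{MS}. If $\Gamma$ is arithmetic, then $\iota(H)=\mathbf H(\R)^\circ$ for a $\Q$-subgroup $\mathbf H$ of $\mathbf L$ \cite[Proposition 3.2]{Sha91}.

The aim of this section is the following proposition. Its second part says that, outside a set of small measure, only vectors that were bounded at the start can come close to a bounded set of $S$-fixed vectors.

\begin{prop}\label{prop:key}
Suppose that $\theta<1$, or that $(L,\Gamma)$ is as in {\upshape(b)} or {\upshape(c)}. Let $\epsilon$ be an error function, $\mathcal Q\subset X$ a compact set, and $\eta>0$. The following hold uniformly over all $T\ge1$ and all $\epsilon$-curves $y$ with $y(0)x_0\in\mathcal Q$.
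\begin{enumerate}[\upshape(1)]
\item There is a compact set $\mathcal K\subset X$ such that $|\{r:b_Ty(r)x_0\notin\mathcal K\}|\le\eta$.
\item Given $H\in\sH$ and $R>0$, there are $R',\delta>0$ such that the set of $r$ for which some $v\in\Gamma p_H$ satisfies
\[
\norm{y(0)v}>R',\qquad\norm{(y(r)v)^0}\le R,\qquad[b_Ty(r)v]<\delta
\]
has measure at most $\eta$.
\end{enumerate}
\end{prop}

For (2) we fix $H$ and rescale $p_H$ so that $R=1$. Let $V$ be the sum of $V_L$ and the representations of $L$ introduced in Section~\ref{sec:cusp}. We call a constant \emph{basic} if it depends only on $G,L,\Gamma,S,V,\theta,p_H$ and the norms. In this section $C$, $c$ and all implied constants are basic. Fix a basic $C_1\geq3$ such that $\norm{\exp(Y)h(r)v}\le C_1$ whenever $\norm Y\le1$, $|r|\le1$ and $\norm v\le3$.

\subsection{The probability of being trapped}
A \emph{system} is a closed discrete set $\Lambda\subset V\setminus\{0\}$ with weights $D_v\in[1,D]$ for $v\in\Lambda$. For $g\in L$ and $1\le R\le3$ put
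\[
\rho_R(g)=\min\bigl(\{1\}\cup\{D_v[gv]:v\in\Lambda,\ \norm{(gv)^0}\le R\}\bigr).
\]
This is nonincreasing in $R$. We consider two conditions on a system: a Margulis inequality, and a bound on the number of scales.

\begin{itemize}
\item[(M)] If $1\le R\le3$ and $0<\rho_R(g)<\rho_0$, then $\sum_{i=0}^{q-1}(q\rho_R(\pi_ig))^{-\beta}\le q^\kappa\rho_R(g)^{-\beta}$.
\item[(S)] If $B\ge B_0$, $\rho_1(g)\ge1/B$, and $f$ is a seminorm on $V$, then the numbers $\log f(v)$, for $v\in\Lambda$ with $\norm{gv}\le C_1$ and $f(v)\ne0$, lie in $C_*$ intervals of length $C_*\log B$.
\end{itemize}
Here $\rho_0\in(0,1]$, and (M) remains true if $\rho_0$ is decreased.

\begin{prop}\label{prop:trap}
Given a basic $C_*$, there are basic $\kappa,q_0>0$ with the following property. Let a system satisfy {\upshape(M)} with $q\ge q_0$, and also {\upshape(S)} if $\theta=1$. Let $R\in\{1,2\}$, and let $y$ be an $\epsilon$-curve with $\rho_{R+1}(y(0))\ge\rho_0$. Then
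\[
|\{r:\rho_R(b_Ty(r))<\delta\}|\le C'\bigl(\cE(\epsilon)+\delta^\beta\bigr)\qquad(T\ge1,\ \delta>0),
\]
where $C'$ depends only on the basic data and on $q,\rho_0,D,B_0$.
\end{prop}

\begin{proof}
The value of $C'$ may change from line to line. We may assume that $\cE(\epsilon)$ and $\delta$ are small.

\smallskip\noindent\textbf{Step 1: perturbation.}
For $Y\in\mathfrak g$ with $\norm Y\le\epsilon'\le1$, and $R'+C\epsilon'\le R''\le 3$, we have
\begin{equation}\label{eq:perturb}
\rho_{R''}(\exp(Y)g)\ll\max(\rho_{R'}(g),D\epsilon').
\end{equation}
This is trivial if $\rho_{R'}(g)=1$. Otherwise let $v$ attain $\rho_{R'}(g)$, and apply Lemma~\ref{lem:linear}(4) to $gv$. Taking $\lambda=1$ shows that the fixed part moves by $O(\epsilon')$. Taking $\lambda=\max([gv],\epsilon')$ shows that $[\exp(Y)gv]\ll\lambda$.

Let $K$ be a large basic multiple of $Dq^2$, and put
\[
\epsilon_n=K\epsilon(q^n),\qquad R_n=R+\sum_{j\ge n}\epsilon_j .
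\]
We have $\sum_n\epsilon_n^\theta\le C'\cE(\epsilon)$, so we may assume that $\epsilon_0\le\rho_0$ and $R_0\le R+1$. For a $q$-adic interval $J=[r_J,r_J+q^{-n})\subset[0,1)$ of generation $n$, put
\[
g_J=b_{q^n}y(r_J),\qquad\rho(J)=\rho_{R_n}(g_J),\qquad\Phi(J)=(q^n\rho(J))^{-\beta}.
\]
Call $J$ \emph{free} if $\rho(J')\ge\epsilon_{n'}$ for every $q$-adic $J'\supseteq J$, where $n'$ is the generation of $J'$. The interval $[0,1)$ is free.

Let $J$ be free of generation $n$, and let $r\in J$. By \eqref{eq:curve} and \eqref{eq:perturb},
\[
\rho(J)\ll\max\bigl(\rho_{R_{n+1}}(b_{q^n}y(r)),\,D\epsilon_n/K\bigr).
\]
The second term is too small to be the maximum, because $\rho(J)\ge\epsilon_n$. Hence
\begin{equation}\label{eq:down}
\rho(J)\ll T\rho_{R_{n+1}}(b_{Tq^n}y(r))\qquad(r\in J,\ T\ge1).
\end{equation}
In particular,
\begin{equation}\label{eq:mono}
\Phi(J')\ll\Phi(J)\qquad\text{for every $q$-adic }J'\subset J,
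\end{equation}
with a constant that does not depend on the number of generations between them.

Let $J_0,\dots,J_{q-1}$ be the children of $J$. By \eqref{eq:curve}, $\pi_ig_J=\exp(Y)g_{J_i}$ with $\norm Y\ll q\epsilon_n/K$. So
\[
\epsilon_n/q\ll\rho_{R_n}(\pi_ig_J)\ll\max\bigl(\rho(J_i),Dq\epsilon_n/K\bigr).
\]
Again the second term cannot be the maximum. Therefore (M) gives
\begin{equation}\label{eq:children}
\sum_i\Phi(J_i)\ll q^\kappa\Phi(J)\qquad\text{if $J$ is free and }\rho(J)<\rho_0 .
\end{equation}

\smallskip\noindent\textbf{Step 2: excursions.}
For $n\ge1$ and $0<\delta\le\rho_0$, let $\cB(n,\delta)$ be the union of the intervals $J$ of generation $n$ that have a free parent and satisfy $\rho(J)<\delta$. We call these intervals \emph{leaves}. The \emph{root} of a leaf is its smallest ancestor $J_*$ with $\rho(J_*)\ge\rho_0$.

Fix a root $J_*$, of generation $n-j$. By \eqref{eq:mono},
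\begin{equation}\label{eq:depth}
q^j\delta\gg\rho_0 .
\end{equation}
The leaves with root $J_*$ and their ancestors up to $J_*$ form a tree. A \emph{fork} is a vertex other than $J_*$ with at least two children in this tree. Suppose that each leaf has at most $p$ forks among its ancestors. Apply \eqref{eq:children} at each fork, and apply \eqref{eq:mono} once along each stretch without forks. If $q_0$ is large in terms of $\kappa$, the sum of $\Phi$ over the leaves is then at most $C'q^{2\kappa p}\Phi(J_*)$. Hence
\begin{equation}\label{eq:count}
\#\{\text{leaves with root }J_*\}\le C'q^{2\kappa p}(q^j\delta)^\beta .
\end{equation}
Each leaf occupies a proportion $q^{-j}$ of its root, and we can always take $p=j$. Requiring $2\kappa<1-\beta$ and summing over $j$, we obtain
\begin{equation}\label{eq:tail}
|\cB(n,\delta)|\le C'\delta^\beta .
\end{equation}

\smallskip\noindent\textbf{Step 3: the case $\theta=1$.}
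We show that in this case
\begin{equation}\label{eq:endpoint}
|\cB(n,\epsilon_n)|\le C'\epsilon_n .
\end{equation}
Take $\delta=\epsilon_n$ in Step 2. Put $T=q^j$ and $B=B_1+T\epsilon_n$, where $B_1$ is large in terms of $\rho_0$, $D$ and $B_0$. By \eqref{eq:depth}, $B\le C'T\epsilon_n$. Let $\tilde y$ be the rescaling of $y|_{J_*}$, and identify $J_*$ with $[0,1)$. Fix a leaf with root $J_*$, and let $r$ be its left endpoint.

\smallskip\noindent\textbf{Claim.} \emph{As $r'$ runs over the left endpoints of the other leaves with root $J_*$, the numbers $\log|r-r'|$ lie in $O(1)$ intervals of length $O(\log B)$.}

\smallskip
Put $\lambda=|r-r'|\in[1/T,1]$. At the cost of two intervals, assume that $B^{4d+4}/T\le\lambda\le1/B$. Let $v\in\Lambda$ attain $\rho$ at the leaf of $r'$, and let $w=\tilde y(r')v$. Then $\norm{w^0}\le3$ and $[b_Tw]\le B/T$, so
\begin{equation}\label{eq:comp}
\norm{w_{m,l}}\le B^dT^{-(m+l)}\qquad\text{for all }m,l.
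\end{equation}
Applying \eqref{eq:down} to $J_*$ gives $[w]\gg\rho_0/D$, so $[w]\ge1/B$. Thus some component with $m\ge1$ has norm at least $B^{-d}$. By \eqref{eq:comp} it must have $l=-m$, and
\[
B^{-d}\le\norm{w_{m,-m}}\le B^d .
\]
By \eqref{eq:curve}, $b_{1/\lambda}\tilde y(r)v=\exp(Y)h(\pm1)b_{1/\lambda}w$. The second monotonicity property of $\epsilon$ gives $\norm Y\le\sqrt{\lambda T}\,\epsilon_n$, so $\norm Y/\lambda\le B(\lambda T)^{-1/2}\le1$. By \eqref{eq:comp},
\[
\lambda^{-m'}\norm{(b_{1/\lambda}w)_{m',l}}\le B^d(\lambda T)^{-(m'+l)}\qquad\text{for all }m',l.
\]
Now take the $(m,m)$-component, divide by $\lambda^m$, and use Lemma~\ref{lem:linear}(4):
\[
\lambda^{-2m}(\tilde y(r)v)_{m,m}=(h(\pm1)w_{m,-m})_{m,m}+O\bigl(B^{d+1}(\lambda T)^{-1/2}\bigr).
\]
The main term has norm $\asymp\norm{w_{m,-m}}$, and the error is $O(B^{-d-1})$. Hence
\begin{equation}\label{eq:scale}
2m\log\lambda=\log f_m(v)+O(\log B),\qquad\text{where }f_m(v)=\norm{(\tilde y(r)v)_{m,m}}.
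\end{equation}
The seminorms $f_1,\dots,f_d$ and the element $g=b_B\tilde y(r)$ do not depend on $r'$. We have $\norm{b_Bw}\le3$ and $\lambda\le1/B$, so $\norm{gv}\le C_1$ by \eqref{eq:curve}. Also $\rho_1(g)\ge B^{-2}$ by \eqref{eq:down}. The claim now follows from \eqref{eq:scale} and (S).

\smallskip
Every fork above our leaf is the smallest $q$-adic interval containing $r$ and some $r'$. If $q^{-i-1}<|r-r'|\le q^{-i}$, then $r'$ lies in the interval of generation $i$ containing $r$, or in one of its two neighbors. In each of these three cases the fork is determined. So the claim gives $p\le C(1+\log_qB)$.

Require also that $2\kappa C\le1/12$. Since $\beta=2/3$, the bound \eqref{eq:count} becomes $C'(q^j\epsilon_n)^{3/4}$. Summing over those $j$ that satisfy \eqref{eq:depth}, we get
\[
|\cB(n,\epsilon_n)|\le C'\epsilon_n\sum_j(q^j\epsilon_n)^{-1/4}\le C'\epsilon_n .
\]

\smallskip\noindent\textbf{Step 4: conclusion.}
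The union of all intervals that are not free is $\bigcup_n\cB(n,\epsilon_n)$. By \eqref{eq:tail} if $\theta<1$, and by \eqref{eq:endpoint} if $\theta=1$, its measure is at most $C'\sum_n\epsilon_n^\theta\le C'\cE(\epsilon)$. Let $q^n\le T<q^{n+1}$. If $r$ lies in a free interval $J$ of generation $n$ and $\rho_R(b_Ty(r))<\delta$, then $\rho(J)<Cq\delta\leq\rho_0$ by \eqref{eq:down}. So $n\geq1$ and $r\in\cB(n,Cq\delta)$, and \eqref{eq:tail} completes the proof.
\end{proof}

\subsection{Cusp vectors}\label{sec:cusp}
We use the standard description of the cusps of $X$; see \cite[\S6]{BQ}. It is obtained by dividing $L$ by its maximal amenable normal subgroup and splitting the lattice into irreducible factors. To the non-uniform factors one applies Margulis' arithmeticity theorem and Mahler's criterion in higher rank, and \cite{GR} in rank one.

The result is a finite list of representations of $L$, each with a closed discrete set of nonzero vectors, of one of two kinds.
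\begin{enumerate}[(i)]
\item The representation is $\bigoplus_{0<i<N}\bigwedge^i\R^N$ for a homomorphism $L\to\SL(N,\R)$, and the vectors are the primitive decomposable integer vectors.
\item For some $c>0$ and every $g\in L$, at most one pair $\pm v$ of the vectors has $\norm{gv}<c$.
\end{enumerate}
Let $\Lambda_1$ be the union of these sets. Then $\Omega\subset L$ has relatively compact image in $X$ if and only if $\Omega\Lambda_1$ is bounded away from $0$. If $\Gamma$ is uniform we take $\Lambda_1=\varnothing$. If it is non-uniform and arithmetic we use only the homomorphism $\iota$.

We also need the following form of non-divergence.
\begin{itemize}
\item[(N)] For each $\delta>0$ there is a compact set $\mathcal K\subset X$ such that, if $\sup_{0\le r\le1}\norm{b_Th(r)gv}\ge\delta$ for all $v\in\Lambda_1$, then $b_Th(r)gx_0\in\mathcal K$ for some $r\in[0,1]$.
\end{itemize}
Indeed, in each representation of the list, the set of $r$ admitting a very short vector has small measure. For (i) this is \cite[Theorem 5.2]{KM}. For (ii) it follows from the sublevel estimate for polynomials, since different pairs $\pm v$ are short on disjoint sets, as in \cite{Dani}.

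For $0<\alpha<1$, define $\Lambda_\alpha$ by multiplying the vectors in $\bigwedge^i\R^N$ by $\alpha^{-i(N-i)}$, and the vectors of kind (ii) by $\alpha^{-1}$. Give all of them weight $1$, and write $\rho^\alpha_R$ for the resulting function $\rho_R$. Two vectors have the same \emph{type} if they come from the same representation and, in case (i), have the same degree.

\begin{lem}\label{lem:two}
Let $\alpha\le c$, $g\in L$ and $0<\lambda\le1$. If $v\ne\pm v'$ in $\Lambda_\alpha$ have the same type and $\norm{gv}_\lambda,\norm{gv'}_\lambda\le C_1$, then some $v''\in\Lambda_\alpha$ has $\norm{gv''}_\lambda\ll\alpha$.
\end{lem}

\begin{proof}
For small $\alpha$ the vectors cannot be of kind (ii). So they correspond to rational subspaces of $\R^N$ of the same dimension $i$. Their intersection and sum have dimensions $i-j$ and $i+j$ with $j\ge1$. Let $v_-,v_+$ be the corresponding vectors of $\Lambda_\alpha$, read as the scalar $1$ in dimensions $0$ and $N$. By submodularity of covolumes \cite[Lemma 5.6]{EMM},
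\[
\norm{g'v_-}\,\norm{g'v_+}\ll\alpha^{2j^2}\norm{g'v}\,\norm{g'v'}\qquad(g'\in L).
\]
Take $g'=b_{1/\lambda}h(r)g$. For polynomials of bounded degree on $[0,1]$, the supremum of a product is comparable to the product of the suprema. So Lemma~\ref{lem:linear}(2) gives $\norm{gv_-}_\lambda\norm{gv_+}_\lambda\ll\alpha^2$. One factor is therefore $O(\alpha)$, and for small $\alpha$ it is not the scalar $1$.
\end{proof}

\begin{lem}\label{lem:cusp}
For $\alpha\le c$, the system $\Lambda_\alpha$ satisfies {\upshape(S)} with basic $C_*$ and $B_0$. Given $\kappa>0$, for all large $q$ there are $\rho_0,\alpha_0>0$ such that $\Lambda_\alpha$ satisfies {\upshape(M)} for every $\alpha\le\alpha_0$.
\end{lem}

\begin{proof}
Suppose that $\rho^\alpha_1(g)\ge1/B$. Then all vectors of $g\Lambda_\alpha$ have norm at least $B^{-d}$. Consider one type. If at most one pair $\pm v$ of this type has $\norm{gv}\le C_1$, there is nothing to prove. Otherwise the type is of kind (i), and Lemma~\ref{lem:two} gives $\alpha\gg B^{-d}$. The unimodular lattice $g\Z^N$ then has no nonzero vector shorter than $B^{-C}$. So it equals $g'\Z^N$ with $\norm{g'^{\pm1}}\le B^C$, and Lemma~\ref{lem:lattice} applies to its exterior powers. This proves (S).

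For (M), let $0<\rho=\rho_R^\alpha(g)<\rho_0:=c/q^2$. By Lemma~\ref{lem:linear}(1), each $\rho_R^\alpha(\pi_ig)$ is attained by a vector $v$ with $\norm{(gv)^0}\le R$ and $\rho\le[gv]\le\lambda:=Cq^2\rho\le1$. Suppose that two such vectors $v\neq\pm v'$ have the same type. Lemma~\ref{lem:two} gives $v''$ with $\norm{(gv'')^0}\le1$ and $[gv'']\le(C\alpha)^{1/d}\lambda$. For $\alpha\le\alpha_0(q)$ this is less than $\rho$, which is impossible. So there are $O(1)$ such vectors. By Lemma~\ref{lem:linear}(3), the sum in (M) is $O(\rho^{-\beta})$.
\end{proof}

\subsection{Adding the vectors of $\Gamma p_H$}

\begin{lem}\label{lem:combined}
Let $\kappa,q_0>0$, and let $\alpha$ be sufficiently small. There are $q\ge q_0$, $D$, $\rho_0$ and $B_0$ such that, for every $\Lambda'\subset\Gamma p_H$, the system $\Lambda_\alpha\cup\Lambda'$ with weight $D$ on $\Lambda'$ satisfies {\upshape(M)}. In cases {\upshape(b)} and {\upshape(c)} it also satisfies {\upshape(S)}, with a basic $C_*$.
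\end{lem}

\begin{proof}
\textbf{Proof of (M).} We first show that there is $N_\alpha$ such that, if $\lambda=\rho_R^\alpha(g)>0$, then
\begin{equation}\label{eq:mult}
\#\{v\in\Gamma p_H:\norm{gv}_\lambda\le3\}\le N_\alpha .
\end{equation}
Indeed, $\norm{gv}_\lambda\ge1$ for all $v\in\Lambda_\alpha$. By Lemma~\ref{lem:linear}(2) and (N), some $g'=b_{1/\lambda}h(r)g$ maps $x_0$ into a compact set depending only on $\alpha$. The vectors in \eqref{eq:mult} satisfy $\norm{g'v}\ll1$, and $\Gamma p_H$ is closed, discrete and $\Gamma$-invariant. This proves \eqref{eq:mult}.

By Lemma~\ref{lem:cusp}, there is $q_1$ such that $\Lambda_\alpha$ satisfies (M) with $q_1$ and $\kappa/2$ for all small $\alpha$. Let $q=q_1^j$. The elements $\pi_i$ for $q$ are exactly the products of $j$ of the elements $\pi_i$ for $q_1$. We iterate (M) when $\rho_R^\alpha(g)$ is small in terms of $q$, and use Lemma~\ref{lem:linear}(1) otherwise. This gives
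\[
\sum_i(q\rho_R^\alpha(\pi_ig))^{-\beta}\le q^{\kappa/2}\rho_R^\alpha(g)^{-\beta}+C(q).
\]
Let $\rho=\rho_R(g)>0$ refer to the full system. If $\rho_R(\pi_ig)<\rho_R^\alpha(\pi_ig)$, then it is attained by some $v\in\Lambda'$ with $\norm{(gv)^0}\le R$ and
\[
\rho\le D[gv]\le Cq^2\rho\le Cq^2\rho_R^\alpha(g).
\]
Take $D=Cq^2$. By \eqref{eq:mult} there are at most $N_\alpha$ such vectors. By Lemma~\ref{lem:linear}(3), the sum in (M) is at most $(q^{\kappa/2}+CN_\alpha)\rho^{-\beta}+C(q)$. Now choose $j$ large, and then $\rho_0$ small.

\smallskip\noindent\textbf{Proof of (S).} By Lemma~\ref{lem:cusp} we need only consider $\Sigma=\{v\in\Gamma p_H:\norm{gv}\le C_1\}$. Since $B_0$ may depend on $\alpha$, we may assume that all vectors of $g\Lambda_1$ have norm at least $B^{-C}$. If $gx_0$ lies in a compact set depending only on the basic data, then $\#\Sigma\ll1$. This settles the uniform case.

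Let $\Gamma$ be arithmetic. The Lie algebras of the $\Gamma$-conjugates of $H$ are rational. So $\Gamma p_H$ lies in finitely many real multiples of the exterior algebra of $M_N(\Z)$. Also $\iota(g)\in g'\SL(N,\Z)$ with $\norm{g'^{\pm1}}\le B^C$. Hence Lemma~\ref{lem:lattice} applies.

In case (c), let $o$ be a base point of the symmetric space of $L$. By \cite{GR}, after changing $g$ within $g\Gamma$, we may assume that $g^{-1}o$ lies deep in one of finitely many cusp horoballs, at distance $O(\log B)$ from $o$. In particular $\norm v\le B^C$ for $v\in\Sigma$. Let $W$ be the horospherical group of this cusp. Then $\Gamma\cap W$ is cocompact in $W$ and has finite index in the stabilizer of the cusp in $\Gamma$.

Suppose first that $H$ fixes a boundary point. Being unimodular and containing unipotent elements, $H$ preserves the horospheres at that point. Since $H\cap\Gamma$ is infinite, the point is a cusp. By Zariski density, $H$ is a rational subgroup of its horospherical group. The bound $\norm{g\gamma p_H}\le C_1$ places $g^{-1}o$ within bounded distance of the cusp horoball belonging to $\gamma H\gamma^{-1}$. As the horoballs are disjoint, $\gamma H\gamma^{-1}\subset W$. Thus $\Sigma$ lies in one orbit of the stabilizer of the cusp, and so in a fixed lattice in $\bigwedge^{\dim H}\Lie(W)$. Lemma~\ref{lem:lattice} applies.

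Otherwise, $H$ acts transitively on a totally geodesic subspace $\mathcal Y$ which is preserved by its normalizer. The orbit $Lp_H$ is closed by \cite{Kempf}, because the stabilizer of $p_H$ lies in no proper parabolic subgroup. Hence $g'p_H$ stays bounded exactly when $g'\mathcal Y$ stays within bounded distance of $o$. In particular, the family $\Gamma\mathcal Y$ is locally finite. Its members that meet our horoball meet the bounding horosphere, so they form finitely many $(\Gamma\cap W)$-orbits. Therefore those that enter deeply enough have the cusp as a boundary point.

For $\gamma p_H\in\Sigma$, the subspace $\gamma\mathcal Y$ thus contains a geodesic that ends at the cusp and passes near $g^{-1}o$. This geodesic crosses the horosphere at distance $O(\log B)$ from $o$. Hence $\gamma p_H=\gamma'v_0$, where $v_0$ lies in a fixed finite set, $\gamma'\in\Gamma\cap W$, and $\norm{\log\gamma'}\le B^C$. In a suitable basis, $\log(\Gamma\cap W)$ has integer coordinates. The vector $\gamma'v_0$ is a fixed linear function of the monomials of bounded degree in these coordinates. Apply Lemma~\ref{lem:lattice} to the pullback of $f$ under this linear function.
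\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
Fix a basic $C_*$ valid in Lemmas \ref{lem:cusp} and \ref{lem:combined}, and take $\kappa,q_0$ from Proposition~\ref{prop:trap}. By Lemma~\ref{lem:cusp}, that proposition applies to $\Lambda_\alpha$ for all small $\alpha$, with a constant $C'$ \emph{independent of $\alpha$}.

Choose an integer $T_1$ with $C'\cE(\epsilon(T_1\,\cdot))\le\eta$, and $\delta_1\in(0,1)$ with $C'\delta_1^\beta\le\eta$. The points $b_Ty(r)x_0$ with $T\le T_1$ lie in a compact set independent of $y$. Now fix $\alpha$ so small that $\rho^\alpha_3=1$ above this set and Lemma~\ref{lem:combined} applies. Cut $[0,1]$ into $T_1$ equal intervals, and apply Proposition~\ref{prop:trap} with $R=2$ to the rescaled curves. We get
\begin{equation}\label{eq:cuspbound}
|\{r:\rho_2^\alpha(b_Ty(r))<\delta_1\}|\le2\eta\qquad(T\ge1).
\end{equation}
If $\rho_2^\alpha(g)\ge\delta_1$, then all vectors of $g\Lambda_\alpha$ have norm at least $\delta_1^d$. This proves (1), with $2\eta$ in place of $\eta$.

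For (2), take the parameters of Lemma~\ref{lem:combined} with $\rho_0\le\delta_1$. Let $C''$ be the resulting constant in Proposition~\ref{prop:trap}; it does not depend on $\Lambda'$. Choose $T_2\ge1/\eta$ with $C''\cE(\epsilon(T_2\,\cdot))\le\eta$, and $\delta<1/D$ with $C''(D\delta)^\beta\le\eta$. Choose $R'$ so that $\norm{y(0)v}>R'$ implies $\norm{b_Ty(r)v}>3$ for all $r$ and all $T\le T_2$. Let $\Lambda'=\{v\in\Gamma p_H:\norm{y(0)v}>R'\}$.

The set in (2) is empty for $T\le T_2$, so let $T>T_2$. By \eqref{eq:cuspbound}, the system $\Lambda_\alpha\cup\Lambda'$ has $\rho_2(b_{T_2}y(r_0))\ge\rho_0$ for all $r_0$ outside a set of measure $2\eta$. For such $r_0\le1-1/T_2$, apply Proposition~\ref{prop:trap} with $R=1$ to the rescaling of $y$ on $[r_0,r_0+1/T_2]$. The set in (2) occupies a proportion at most $2\eta$ of this interval. Integrating over $r_0$ shows that its measure is at most $6\eta$. As $\eta$ is arbitrary, the proof is complete. \qed

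\section{Equidistribution of limit measures}\label{sec:equi}

Assume that $Gx_0$ is dense. Let $W\subset L$ be a nontrivial subgroup generated by $\Ad_L$-unipotent one-parameter subgroups, and let $g\in L$. By \cite{Rat91b} and \cite[\S2]{MS}, $\overline{Wgx_0}=gHx_0$ for some $H\in\sH\cup\{L\}$ with $W\subset gHg^{-1}$, and $\Ad(H\cap\Gamma)$ is Zariski dense in $\Ad(H)$. For $H'\in\sH$ we have:
\begin{equation}\label{eq:fix}
\text{if $W$ fixes $gp_{H'}$, then so does $gHg^{-1}$.}
\end{equation}
Indeed, $\{g'x_0:gp_{H'}\in g'\Gamma p_{H'}\}$ is closed and $W$-invariant, so it contains $gHx_0$. Hence the orbit of $gp_{H'}$ under the connected group $gHg^{-1}$ is countable. In particular, if $G$ fixes $p_{H'}$, then $H'$ is normal in $L$.

\subsection{The stages: non-divergence and unipotent invariance}
Let $\psi$ be as in \eqref{eq:normal}, and let $E$ be as in Theorem~\ref{thm:subset}. Let $\sigma_1>\dots>\sigma_\ell$ be the distinct values of the rates, and put $\cJ_j=\{i:\zeta_i\ge\sigma_j\}$. Let $S_j$, $b^{(j)}_T$ and $h_j$ be the objects of Section~\ref{sec:approx} for $\cJ=\cJ_j$, and let $U_j=h_j(\R)$. Put
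\[
g_{j,t}(s)=\bigl(a_i(\min(\zeta_i,\sigma_j)t)\bigr)_{i=1}^k\,\psi(s).
\]
Thus $g_{1,t}=a(t)\psi$, while $g_{\ell,t}=b^{(\ell)}_T\psi$ with $T=e^{\sigma_\ell t}$. Let $\mu_{j,t}$ be the image of Lebesgue measure on $E$ under $s\mapsto g_{j,t}(s)x_0$.

Let $j<\ell$, and put $\lambda=e^{-\sigma_{j+1}t}$ and $T=e^{(\sigma_j-\sigma_{j+1})t}$. For $[s,s+\lambda]\subset I$, let $y_{s,t}(r)\in G$ agree with $g_{j+1,t}(s+\lambda r)$ in the factors of $\cJ_j$, and with $g_{j+1,t}(s)$ in the others. By Lemma~\ref{lem:curve}, $y_{s,t}$ is an $\epsilon$-curve for $S_j$. There is a fixed compact set $\Omega\subset\prod_{i\notin\cJ_j}G_i$ such that
\begin{equation}\label{eq:stage}
y_{s,t}(0)=g_{j+1,t}(s),\qquad g_{j,t}(s+\lambda r)\in\Omega\,b_T^{(j)}y_{s,t}(r).
\end{equation}
As $t\to\infty$, the image of Lebesgue measure on $E\times[0,1]$ under $(s,r)\mapsto s+\lambda r$ tends to Lebesgue measure on $E$ in total variation. So we may use \eqref{eq:stage} to compute the limits of $\mu_{j,t}$.

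By Proposition~\ref{prop:key}(1), no mass of $\mu_{\ell,t}$ escapes to infinity. By \eqref{eq:stage} and descending induction, the same holds for every $\mu_{j,t}$. Given a sequence $t_\nu\to\infty$, we pass to a subsequence along which each $\mu_{j,t_\nu}$ converges to a measure $\mu_j$ of mass $|E|$.

By \eqref{eq:local}, for $|r|\le1$ we have $g_{j,t}(s+re^{-\sigma_jt})g_{j,t}(s)^{-1}\to h_j(r)$ uniformly in $s$. Hence $\mu_j$ is $U_j$-invariant.

\subsection{Singular sets}
Let $M$ be a normal subgroup of $L$ that contains $U_1$, belongs to $\sH\cup\{L\}$, and has least dimension with these properties. Let $W_0=U_1$, and for $j\ge1$ let $W_j$ be generated by $S_1,\dots,S_j$. Then $W_j$ is a product of $j$ copies of $\PSL(2,\R)$, one for each of the rates $\sigma_1,\dots,\sigma_j$, and $A\subset W_\ell$. The elements $h_j(r)$ and $b_T^{(j)}$ normalize both $W_{j-1}$ and $U_1$. Put
\begin{align*}
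\cZ_j&=\{v\in V_L: W_jv=v,\ \Lie(U_1)\wedge v=0\},\\
X_j&=\{gx_0: gp_H\in\cZ_j\text{ for some }H\in\sH\text{ with }H\subsetneq M\}.
\end{align*}

\begin{prop}\label{prop:singular}
We have $\mu_j(X_{j-1})=0$ for $1\le j\le\ell$.
\end{prop}

The proof uses two lemmas.

\begin{lem}\label{lem:recurrence}
For $\mu_j$-almost every $x\in X_{j-1}$ there are $g\in L$ and $H\in\sH$ such that $x=gx_0$, $H\subsetneq M$, and $gp_H$ is a $U_j$-fixed vector of $\cZ_{j-1}$.
\end{lem}

\begin{proof}
Let $x=gx_0$. Consider the groups $gHg^{-1}$, with $H\in\sH\cup\{L\}$, for which $gp_H\in\cZ_{j-1}$. We claim that there is a smallest one, $F(x)$.

Write $\overline{W_{j-1}x}=F'x$ as above. Let $Q$ be generated by the $F'$-conjugates of $U_1$, and write $\overline{Qx}=F(x)x$. The stabilizer of $x$ in $F'$ normalizes $Q$, and hence $F(x)$. By Zariski density, $F'$ normalizes $F(x)$. Since $W_{j-1}\subset F'$ is generated by unipotent elements, it fixes $p_{F(x)}$. So $F(x)$ is one of the groups considered. Any other such group is normalized by $F'$, by \eqref{eq:fix}. It therefore contains $Q$ and, having a closed orbit through $x$, it contains $F(x)$. This proves the claim.

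The map $x\mapsto\R p_{F(x)}$ is Borel, since $\sH$ is countable, and it is $U_j$-equivariant. A recurrent point of a unipotent flow on a projective space is fixed. The lemma follows from Poincar\'e recurrence.
\end{proof}

The second lemma uses the notation of Section~\ref{sec:approx}.

\begin{lem}\label{lem:back}
Let $H\in\sH$, and let $\cC\subset V_L$ be a compact set of $h(\R)$-fixed vectors. Let $y_\nu$ be $\epsilon$-curves converging pointwise to $y$, and let $T_\nu\to\infty$ and $\delta_\nu\to0$. Suppose that the sets $\cB_\nu\subset[0,1]$ have measure at least $\eta>0$, and that for each $r\in\cB_\nu$ some vector of $b_{T_\nu}y_\nu(r)\Gamma p_H$ is within $\delta_\nu$ of $\cC$. Then there is $v\in\Gamma p_H$ such that, for all $r$ in a subset of $\limsup\cB_\nu$ of positive measure,
\[
\lim_{T\to\infty}b_Ty(r)v=w^0\quad\text{for some }w\in\cC .
\]
\end{lem}

\begin{proof}
Take $R>\max_{w\in\cC}\norm{w^0}$, and let $R',\delta$ be given by Proposition~\ref{prop:key}(2) for $\eta/2$. For $w\in\cC$ we have $w=\sum_mw_{m,m}$, so $[b_{T_0}^{-1}w]=[w]/T_0<\delta/2$ for a fixed large $T_0$. Apply the proposition with $T=T_\nu/T_0$. For large $\nu$, on a subset of $\cB_\nu$ of measure at least $\eta/2$, the vector $v\in\Gamma p_H$ of the hypothesis satisfies $\norm{y_\nu(0)v}\le R'$.

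These vectors lie in one finite set. So there is a single $v$ such that a set of $r$ of positive measure uses $v$ for infinitely many $\nu$. For such $r$, a subsequence of $b_{T_\nu}y_\nu(r)v$ converges to some $w\in\cC$. Then the components of $y(r)v$ of positive weight vanish. Its component of weight zero equals that of $w$, which is $w^0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:singular}]
We use descending induction on $j$. Suppose that $\mu_j(X_{j-1})>0$. By Lemma~\ref{lem:recurrence}, there are $H\in\sH$ with $H\subsetneq M$, a compact set $\cC\subset\cZ_{j-1}$ of $U_j$-fixed vectors, and $\eta>0$, such that
\[
\mu_j(\{gx_0:gp_H\in\cC\})>3\eta .
\]
So there are $\delta_\nu\to0$ such that, for large $\nu$, the set $g_{j,t_\nu}(s)\Gamma p_H$ comes within $\delta_\nu$ of $\cC$ for a set of $s\in E$ of measure at least $3\eta$. For every $U_j$-fixed $w\in\cZ_{j-1}$ we have
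\begin{equation}\label{eq:w0}
w^0=\lim_{T\to0}b_T^{(j)}w\in\cZ_j,
\end{equation}
because $b_T^{(j)}$ preserves $\cZ_{j-1}$ and $w^0$ is fixed by $S_j$.

\smallskip\noindent\textbf{Case 1: $j=\ell$.}
Write $b_T=b_T^{(\ell)}$. Apply Lemma~\ref{lem:back} with every $y_\nu$ equal to the curve that Lemma~\ref{lem:curve} attaches to the whole of $I$. We get $v=\gamma p_H$, with $\gamma\in\Gamma$, and a set $E'\subset E$ of positive measure, such that $b_T\psi(s)v$ converges to a vector of $\cZ_\ell$ for each $s\in E'$. This limit is fixed by $A$.

The flows $b_T$ and $a(t)$ have the same parabolic subgroup $P^-$. Let $U^-$ be its unipotent radical, and let $w_0\in G$ conjugate $b_T$ to $b_T^{-1}$. Take distinct $s,s'\in E'$. Since each $\varphi_i$ is injective, the Bruhat decomposition gives $\psi(s')\in P^-w_0u^-\psi(s)$ for some $u^-\in U^-$. Put $v'=u^-\psi(s)v$. Both $b_Tv'$ and $b_Tw_0v'$ converge as $T\to\infty$, so $v'$ is fixed by $b_T$. Thus $v'=\lim b_T\psi(s)v$, which is fixed by $A$. It follows that $a(t)\psi(s)v$ converges.

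Hence $E'\subset I_{\gamma H\gamma^{-1}}$. By the hypothesis on $E$ and Proposition~\ref{prop:shin}(1), $G$ fixes $v$. So $H$ is normal in $L$. Also $v\in\cZ_\ell$, so $H$ contains $U_1$. This contradicts the choice of $M$.

\smallskip\noindent\textbf{Case 2: $j<\ell$.}
The set $\Omega$ in \eqref{eq:stage} commutes with $W_j$. So $\cC'=\Omega^{-1}\cC$ also consists of $U_j$-fixed vectors of $\cZ_{j-1}$. Put $T_\nu=e^{(\sigma_j-\sigma_{j+1})t_\nu}$. By \eqref{eq:stage} and Fubini's theorem, for large $\nu$ there is $E_\nu\subset E$ with $|E_\nu|\ge\eta$ and the following property. For each $s\in E_\nu$, the set $b_{T_\nu}^{(j)}y_{s,t_\nu}(r)\Gamma p_H$ comes within $O(\delta_\nu)$ of $\cC'$ for a set of $r$ of measure at least $\eta$.

Along a subsequence, the images of Lebesgue measure on $E_\nu$ under $s\mapsto g_{j+1,t_\nu}(s)x_0$ converge to a nonzero measure dominated by $\mu_{j+1}$. By induction $\mu_{j+1}(X_j)=0$, so the support of this measure contains a point $gx_0\notin X_j$. Choose $s_\nu\in E_\nu$ and $\gamma_\nu\in\Gamma$ with $g_{j+1,t_\nu}(s_\nu)\gamma_\nu\to g$. By \eqref{eq:local}, the $\epsilon$-curves $y_{s_\nu,t_\nu}(r)\gamma_\nu$ converge to $h_j(r)g$.

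By Lemma~\ref{lem:back} and \eqref{eq:w0}, there is $v\in\Gamma p_H$ such that $b_T^{(j)}h_j(r)gv$ converges to a vector of $\cZ_j$ for infinitely many $r$. The polynomials $(h_j(r)gv)_{m,m}$ with $m\ge1$ therefore vanish identically. So $gv$ is fixed by $S_j$, and $gv\in\cZ_j$. This contradicts $gx_0\notin X_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:subset}}
We use induction on $k$, and must show that $\mu_1=|E|\mu_L$. By Ratner's theorem \cite{Rat91a}, almost every $U_1$-ergodic component of $\mu_1$ is the homogeneous measure on an orbit $gHx_0=\overline{U_1gx_0}$, with $H\in\sH\cup\{L\}$. The orbits of $M$ are closed, so $H\subset M$. If $H\ne M$, the orbit lies in $X_0$. By Proposition~\ref{prop:singular}, $\mu_1$ is therefore $M$-invariant. If $M=L$ we are done.

Otherwise it suffices to show that $\mu_1$ projects to an invariant measure on $\bar X=L/M\Gamma$, a finite volume quotient of $\bar L=L/M$. The group $G\cap M$ is a nontrivial product of some of the factors $G_i$. The product $\bar G$ of the remaining factors embeds in $\bar L$ and has a dense orbit through the base point $\bar x_0$. This situation does not arise in case (c), and (a) and (b) pass to the quotient. So the induction hypothesis applies to the projected curve $\bar\psi$, once we check its avoidance condition on $E$.

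By Proposition~\ref{prop:shin}(2), each obstruction for $\bar X$ has the form $\bar P^-\bar F\xi$, where $\bar F$ fixes a vector $\xi p_{\bar H}$ that $\bar L$ does not fix. By \eqref{eq:fix}, $\bar F\xi\bar x_0$ is not dense. Put $F=\bar F\times(G\cap M)$, which contains $A$. Then $\overline{F\xi x_0}=\xi Hx_0$ for some $H\in\sH$ with $F\subset\xi H\xi^{-1}$. Hence $P^-F\xi\subset\Delta_H$. If $G$ fixed $p_H$, then $H$ would be normal and would contain $A$, hence $G$, contradicting density. So $|E\cap I_H|=0$. Since $\bar\psi^{-1}(\bar P^-\bar F\xi)\subset I_H$, the avoidance condition holds. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Theorem~\ref{thm:subset} with $E=I$ shows that \eqref{eq:avoid} implies \eqref{eq:equi}.

Conversely, suppose that \eqref{eq:equi} holds and that $|I_H|>0$ for some $H\in\sH_0$. There is a compact set $\cC$ of $A$-fixed vectors that contains $\lim a(t)\psi(s)p_H$ for a set of $s$ of measure $\eta>0$. For each compact neighborhood $\cC'$ of $\cC$, the set $\{gx_0:gp_H\in\cC'\}$ is closed. By \eqref{eq:equi} its $\mu_L$-measure is at least $\eta$. Shrinking $\cC'$ and using the discreteness of $\Gamma p_H$, we see that $A$ fixes $gp_H$ for a set of $g\in L$ of positive measure. By analyticity this holds for all $g\in L$. The $G$-conjugates of $A$ generate $G$, so $G$ fixes $p_H$. This is a contradiction. \qed

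\subsection{Proof of Theorem~\ref{thm:limit}}
We use induction on $\dim G$. Conjugating $\Gamma$ and applying Ratner's orbit closure theorem \cite{Rat91b}, we may assume that $x=x_0$ and that $Gx_0$ is dense. This preserves (a) and (b). On $I\setminus\bigcup_{H\in\sH_0}I_H$, Theorem~\ref{thm:subset} gives the result with the group $G$ itself. Since $\sH_0$ is countable, it remains to treat one set $I_H$, near almost every point $s_0\in I_H$. We may assume that $s_0$ is not isolated in $I_H$, and that $(\cI_i\circ\psi_i)'(s_0)\ne0$ for all $i$.

Write $\Delta_H=P^-F\xi$ as in Proposition~\ref{prop:shin}(2). Near $s_0$, compose $\cI(\psi(s)\xi^{-1})$ with a smooth local retraction onto the submanifold $\cI(F)=(P^-\cap F)\backslash F$. Lift the result to a curve $\tilde\psi$ in $F$. Then $\cI\circ\tilde\psi$ is $C^{1,\omega}$, and $\psi(s)\in P^-\tilde\psi(s)\xi$ for $s\in I_H$ near $s_0$. In particular, $\cI(\tilde\psi(s))$ and $\cI(\psi(s)\xi^{-1})$ have the same derivative at $s_0$.

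Each simple factor of $F$ projects nontrivially to some $G_i$. The other factors then project trivially to $G_i$, since $G_i$ has rank one. It follows that $A$ projects nontrivially to each factor of $F$, and that $\tilde\psi$ is $\omega$-admissible in $F$ near $s_0$. Apply the induction hypothesis to $F$, $\tilde\psi$ and $\xi x_0$, and then apply Lemma~\ref{lem:twist}. \qed

\section{Sharpness of the Dini condition}\label{sec:sharp}

Let $G$, $\Gamma$ and $\omega$ be as in Theorem~\ref{thm:sharp}. Here $u(w)$ is translation by $w\in\C$, and $P^-$ is the stabilizer of $0$ in the Riemann sphere. Lines count as circles. A \emph{$\Gamma$-circle} is an image of $\R\cup\{\infty\}$ under $\Gamma$. The Ford circle at a reduced fraction $p/q$ has radius $1/(2q^2)$ and touches $\R$ from above at $p/q$. It is the image of $\R+i$ under an element of $\PSL(2,\Z)$, so it is a $\Gamma$-circle.

\subsection{Moving a curve onto tangent circles}

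\begin{lem}\label{lem:hop}
Let $J$ be a bounded open interval and $\eta>0$. There is a real function $f\in C_c^\infty(J)$ with $\norm f_{C^{1,\omega}}\le\eta$, and there are finitely many disjoint compact intervals in $J$, of total length at least $(1-2\eta)|J|$, over each of which the graph of $f$ lies on a Ford circle.
\end{lem}

\begin{proof}
Assume that $\eta<1/2$. For a small $c>0$ put $\lambda_q=c\,q^{-2}\omega(q^{-4})\le q^{-2}/4$. Then $q^2\lambda_q$ is nonincreasing, and $\sum_qq\lambda_q=\infty$ because $(D_1)$ fails. By Khintchine's theorem \cite[Theorem 32]{Khi}, almost every $x$ satisfies $|x-p/q|<\lambda_q$ for infinitely many reduced fractions. By the Borel--Cantelli lemma, this remains true if we allow only those $q$ with $\lambda_q\ge q^{-4}$. Vitali's covering theorem now gives finitely many disjoint intervals $[p/q-\lambda_q,p/q+\lambda_q]\subset J$, with $\lambda_q\ge q^{-4}$, of total length at least $(1-\eta)|J|$.

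Fix $\chi\in C_c^\infty((-1,1))$ equal to $1$ on $[-1+\eta,1-\eta]$. On each chosen interval, let $f(x)$ be $\chi((x-p/q)/\lambda_q)$ times the height of the lower arc of the Ford circle at $p/q$. Put $f=0$ elsewhere. On a chosen interval,
\[
|f''|\ll_\chi q^2=c\,\frac{\omega(q^{-4})}{\lambda_q}\le c\,\frac{\omega(\lambda_q)}{\lambda_q}.
\]
By concavity of $\omega$, we get $|f'(x)-f'(x')|\ll_\chi c\,\omega(|x-x'|)$ on that interval. Since $f'$ vanishes at the endpoints and outside the intervals, the same bound holds on all of $J$. Now take $c$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Let $\mathbb T\subset G$ be the group of rotations about $0$, and put $Z=\mathbb T\cdot\PSL(2,\R)x_0$. This is a closed null subset of $X$. Choose an open neighborhood $\mathcal O$ of $e$ in $G$ such that the closure of $\mathcal OZ$ has measure less than $1/2$.

The family of $\Gamma$-circles is invariant under $w\mapsto-w$. So if $w$ lies on a $\Gamma$-circle, then $u(w)\in P^-\PSL(2,\R)\Gamma$. Hence
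\begin{equation}\label{eq:stuck}
a(t)u(w)x_0\in\mathcal OZ\qquad\text{for all large }t .
\end{equation}

Let $\mathcal F_0$ be the set of smooth $\varphi:I\to\C$ with $\sup|\varphi'-1|<1/2$ for which there are finitely many disjoint compact intervals, of total length greater than $1/2$, each mapped into a $\Gamma$-circle. It contains $\varphi(s)=s$. Let $\mathcal F$ be its closure in the Banach space $C^{1,\omega}(I,\C)$. For a circle $\Sigma$ and $n\ge1$ put
\begin{align*}
\mathcal U_{\Sigma,n}&=\{\varphi\in\mathcal F:|\varphi^{-1}(\Sigma)|<1/n\},\\
\mathcal V_n&=\{\varphi\in\mathcal F:|\{s:a(t)u(\varphi(s))x_0\in\mathcal OZ\}|>1/2\text{ for some }t>n\}.
\end{align*}
These sets are open in $\mathcal F$, since $\Sigma$ is closed and $\mathcal OZ$ is open. By \eqref{eq:stuck}, $\mathcal V_n$ contains $\mathcal F_0$, so it is dense.

We show that $\mathcal U_{\Sigma,n}$ is dense. Let $\varphi\in\mathcal F_0$, and suppose that one of its intervals is mapped into $\Sigma$. Then $\Sigma=\gamma(\R\cup\{\infty\})$ with $\gamma\in\Gamma$. After removing a short subinterval if necessary, $\tau=\gamma^{-1}\circ\varphi$ is a smooth real function with nonvanishing derivative on each remaining piece. There we replace $\varphi$ by $\gamma\circ(\tau+i\,f\circ\tau)$, with $f$ from Lemma~\ref{lem:hop}.

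Do this on all such intervals, with $\eta$ small. We obtain $\varphi_1\in\mathcal F_0$, arbitrarily close to $\varphi$, whose intervals are mapped into $\Gamma$-circles other than $\Sigma$. Since $\varphi_1$ is injective, only finitely many points of these intervals are mapped into $\Sigma$. Let $\chi\ge0$ be smooth and vanish exactly on these intervals. By Fubini's theorem, $(\varphi_1+w\chi)^{-1}(\Sigma)$ is null for almost every $w\in\C$. For small $w$ this curve lies in $\mathcal F_0$. This proves density.

By Proposition~\ref{prop:shin}(2), $u^{-1}(\Delta_H)$ is a circle for each of the countably many $H\in\sH_0$. By Baire's theorem there is $\varphi\in\mathcal F$ which lies in all the sets $\mathcal V_n$, and in all the sets $\mathcal U_{\Sigma,n}$ for these circles $\Sigma$. Then $|\varphi'|\ge1/2$, and $\psi=u\circ\varphi$ is $\omega$-admissible and satisfies \eqref{eq:avoid}. For arbitrarily large $t$, its translate gives mass greater than $1/2$ to a fixed closed set of measure less than $1/2$. So \eqref{eq:equi} fails. \qed

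\begin{thebibliography}{99}

\bibitem{BQ} Y. Benoist and J.-F. Quint, Random walks on finite volume homogeneous spaces, \emph{Invent. Math.} 187 (2012), 37--59.

\bibitem{Dani} S. G. Dani, On orbits of unipotent flows on homogeneous spaces, \emph{Ergodic Theory Dynam. Systems} 4 (1984), 25--34.

\bibitem{DM} S. G. Dani and G. A. Margulis, Limit distributions of orbits of unipotent flows and values of quadratic forms, \emph{Adv. Soviet Math.} 16, Part 1 (1993), 91--137.

\bibitem{EM} A. Eskin and G. Margulis, Recurrence properties of random walks on finite volume homogeneous manifolds, in \emph{Random walks and geometry}, de Gruyter, 2004, 431--444.

\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes, Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture, \emph{Ann. of Math.} 147 (1998), 93--141.

\bibitem{GR} H. Garland and M. S. Raghunathan, Fundamental domains for lattices in ($\R$-)rank 1 semisimple Lie groups, \emph{Ann. of Math.} 92 (1970), 279--326.

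\bibitem{Kempf} G. R. Kempf, Instability in invariant theory, \emph{Ann. of Math.} 108 (1978), 299--316.

\bibitem{Khi} A. Ya. Khinchin, \emph{Continued fractions}, University of Chicago Press, 1964.

\bibitem{KM} D. Kleinbock and G. A. Margulis, Flows on homogeneous spaces and Diophantine approximation on manifolds, \emph{Ann. of Math.} 148 (1998), 339--360.

\bibitem{MO} A. Mohammadi and H. Oh, Isolations of geodesic planes in the frame bundle of a hyperbolic 3-manifold, \emph{Compos. Math.} 159 (2023), 488--529.

\bibitem{MS} S. Mozes and N. A. Shah, On the space of ergodic invariant measures of unipotent flows, \emph{Ergodic Theory Dynam. Systems} 15 (1995), 149--159.

\bibitem{Rat91a} M. Ratner, On Raghunathan's measure conjecture, \emph{Ann. of Math.} 134 (1991), 545--607.

\bibitem{Rat91b} M. Ratner, Raghunathan's topological conjecture and distributions of unipotent flows, \emph{Duke Math. J.} 63 (1991), 235--280.

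\bibitem{SS} A. Sanchez and J. Seong, An avoidance principle and Margulis functions for expanding translates of unipotent orbits, arXiv:2206.12019.

\bibitem{Sha91} N. A. Shah, Uniformly distributed orbits of certain flows on homogeneous spaces, \emph{Math. Ann.} 289 (1991), 315--334.

\bibitem{Sha09a} N. A. Shah, Limiting distributions of curves under geodesic flow on hyperbolic manifolds, \emph{Duke Math. J.} 148 (2009), 251--279.

\bibitem{Sha09b} N. A. Shah, Asymptotic evolution of smooth curves under geodesic flow on hyperbolic manifolds, \emph{Duke Math. J.} 148 (2009), 281--304.

\bibitem{SY} N. A. Shah and P. Yang, Equidistribution of non-uniformly stretching translates of shrinking smooth curves and weighted Dirichlet approximation, \emph{Math. Z.} 308 (2024), article 60.

\bibitem{Shin} Y. Shin, Equidistribution of expanding translates of smooth curves in homogeneous spaces under the action of a product of $\SO(n,1)$'s, arXiv:2511.04799.

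\bibitem{LYang} L. Yang, Equidistribution of expanding translates of curves in homogeneous spaces with the action of $(\SO(n,1))^k$, \emph{Acta Math. Sin. (Engl. Ser.)} 38 (2022), 205--224.

\bibitem{PYang} P. Yang, Equidistribution of expanding translates of curves and Diophantine approximation on matrices, \emph{Invent. Math.} 220 (2020), 909--948.

\end{thebibliography}

\end{document}
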